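\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Jordan property for compact complex parallelizable manifolds}
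\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Golota's theorem that compact complex parallelizable manifolds have Jordan automorphism groups. Rigidity theorems and the structure theory of lattices are replaced by an elementary bound on the degrees of the eigenvalues of an automorphism at a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

For many compact complex manifolds, all finite groups of automorphisms turn out to be close to abelian. The following terminology, due to V.~Popov \cite{Pop11}, makes this precise.

\begin{definition} A group is {\em Jordan} if, for some integer $J$, each of its finite subgroups contains a normal abelian subgroup of index at most $J$. A group has {\em bounded finite subgroups} if the orders of its finite subgroups admit a common upper bound.
\end{definition}

For a compact complex manifold $X$, write $\Aut(X)$ for the Lie group of biholomorphisms of $X$ and $\Aut^0(X)$ for its identity component. Connected Lie groups are Jordan \cite{BW65, Pop18}, so the difficulty in proving that $\Aut(X)$ is Jordan comes from the discrete group $\Aut(X)/\Aut^0(X)$. The Jordan property of $\Aut(X)$ was established
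\begin{itemize}
\item for projective varieties by S.~Meng and D.-Q.~Zhang \cite{MZ18};
\item for compact K\"ahler manifolds by J.~H.~Kim \cite{Kim18}, and in Fujiki's class $\mathcal{C}$ by S.~Meng, F.~Perroni and D.-Q.~Zhang \cite{MPZ22};
\item for compact complex surfaces by Yu.~Prokhorov and C.~Shramov \cite{PS21}.
\end{itemize}
This note concerns another class of manifolds.

\begin{definition} By a complex {\em parallelizable} manifold we mean a connected complex manifold that admits a global holomorphic frame of vector fields.
\end{definition}

H.-C.~Wang \cite{Wa54} identified the compact ones as the quotients $G/\Gamma$, where $G$ is a connected complex Lie group and $\Gamma$ is a cocompact lattice. Examples are complex tori, the Iwasawa manifold, and compact quotients of $\mathrm{SL}_2(\mathbb{C})$ by lattices. Our aim is a new proof of the main theorem of A.~Golota's paper \cite{Gol23}.

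\begin{theorem}[{\cite[Theorem 1.6]{Gol23}}]\label{main} For every compact complex parallelizable manifold $X$, the group $\Aut(X)$ has the Jordan property.
\end{theorem}

The original proof embeds $\Aut(X)/\Aut^0(X)$ into the outer automorphism group $\Out(\Gamma)$ of the abstract group $\Gamma = \pi_1(X)$, and shows that $\Out(\Gamma)$ has bounded finite subgroups \cite[Theorem 1.7]{Gol23}. This involves the rigidity theorems of Mostow and Weil, a density theorem, the compatibility of lattices with the Levi decomposition, the linearity over $\mathbb{Z}$ of outer automorphism groups of polycyclic groups, and the cohomology of group extensions. J.~Daura Serrano \cite[Theorem 1.9]{DS24} extended the statement on $\Out(\Gamma)$ to lattices in all connected Lie groups, again by means of rigidity. We know of no earlier proof of Theorem \ref{main} that avoids these tools.

We use none of them, and we neither need nor reprove the auxiliary statement on $\Out(\Gamma)$. Instead we prove directly the consequence of it that matters for Theorem \ref{main}.

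\begin{theorem}\label{components} For every compact complex parallelizable manifold $X$, the group $\Aut(X)/\Aut^0(X)$ has bounded finite subgroups.
\end{theorem}

The idea is to work with outer automorphisms of the Lie algebra $\g$ of holomorphic vector fields. By the Arzel\`a--Ascoli theorem, $\Aut(X)/\Aut^0(X)$ is, up to a finite kernel, a discrete subgroup of the Lie group $\Out(\g)$. By linear algebra and the maximum principle, the adjoint eigenvalues of its elements have bounded degree over one finitely generated field. These two facts together bound its finite subgroups.

The closest precedent is J.~Winkelmann's treatment of the semisimple case \cite[Theorem 5.3.5]{Win98}, in which $\Out(\g)$ is finite. Our use of the maximum principle is similar to that in \cite[Lemma 5.3.1]{Win98} and \cite[Proposition 4.4]{Gol23}. What we add is the pair of Propositions \ref{discrete} and \ref{eigen}. The classical devices in their proofs are credited where they occur.

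The paper is organized as follows. Section 2 states the classical results on which we rely. Section 3 gives a criterion for a discrete subgroup of a Lie group to have bounded finite subgroups. Sections 4 and 5 verify its two hypotheses, and Section 6 concludes the proofs of Theorems \ref{components} and \ref{main}.

\section{Preliminaries}

Beyond basic Lie theory, topology and complex analysis, we need three classical theorems. The first is Jordan's, see \cite[Theorem 36.13]{CR62}.

\begin{theorem}\label{jordan} For every $m$, the group $\GL_m(\mathbb{C})$ is Jordan.
\end{theorem}

The second is part of the Cartan--Iwasawa--Mal'cev theorem \cite[Chapter XV, Theorem 3.1]{Hoch65}.

\begin{theorem}\label{maxcompact} A connected Lie group has a compact subgroup that contains a conjugate of every compact subgroup.
\end{theorem}

Compact Lie groups have faithful finite-dimensional representations by the Peter--Weyl theorem. So Theorems \ref{jordan} and \ref{maxcompact} give the following fact, see \cite{BW65} and \cite[Theorem 2]{Pop18}.

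\begin{corollary}\label{connected} Every connected Lie group is Jordan.
\end{corollary}

The third theorem is due to S.~Bochner and D.~Montgomery \cite{BM47}, see also \cite[Chapter 2]{Akh95}.

\begin{theorem}\label{bm} If $X$ is a compact complex manifold, then $\Aut(X)$, with the topology of uniform convergence, is a complex Lie group acting holomorphically on $X$. Differentiating the action identifies its Lie algebra with $H^0(X, T_X)$.
\end{theorem}

Under this identification the adjoint representation is the push-forward of vector fields:
\begin{equation}\label{push}
(\Ad(f)\xi)(f(x)) = df_x(\xi(x)) \qquad \text{for } f \in \Aut(X),\ \xi \in H^0(X, T_X),\ x \in X.
\end{equation}

We also record an observation familiar from Schur's work on periodic linear groups, cf.\ \cite[\S 36]{CR62}.

\begin{lemma}\label{roots} Let $k \subset \mathbb{C}$ be a finitely generated field and let $N$ be a positive integer. Only finitely many roots of unity have degree at most $N$ over $k$.
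\end{lemma}

\begin{proof} The field $k$ is finite over a purely transcendental extension $k_0$ of $\mathbb{Q}$, and the cyclotomic polynomials $\Phi_m$ remain irreducible over $k_0$. If a root of unity of order $m$ has degree at most $N$ over $k$, then $\deg \Phi_m \leqslant N[k:k_0]$. This holds for finitely many $m$ only.
\end{proof}

\section{Finite subgroups of discrete groups}

The following criterion ends with a packing argument of the kind used in the Bieberbach--Frobenius proof of Jordan's theorem.

\begin{proposition}\label{discrete} Let $L$ be a complex Lie group with finitely many connected components, and let $D \subset L$ be a discrete subgroup. Suppose that only finitely many roots of unity occur as eigenvalues of the operators $\Ad_L(d)$, $d \in D$, on the Lie algebra of $L$. Then $D$ has bounded finite subgroups.
\end{proposition}

\begin{proof} Intersecting a finite subgroup with the identity component $L^0$ divides its order by at most $[L:L^0]$, so we may assume that $L$ is connected. Let $M$ be the finite set of roots of unity in the statement. Choose a neighbourhood $U$ of the identity $e \in L$ so small that $U \cap D = \{e\}$ and that no operator $\Ad_L(u)$ with $u \in U$ has an eigenvalue in $M \setminus \{1\}$.

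Let $F \subset D$ be a finite subgroup. We claim that every conjugate of $F$ meets $U$ only in $e$. Suppose that $u = hdh^{-1} \in U$, where $d \in F$ and $h \in L$. The operator $\Ad_L(u)$ has finite order and is conjugate to $\Ad_L(d)$, so its eigenvalues lie in $M$. By the choice of $U$ they all equal $1$, and therefore $\Ad_L(u)$ is the identity. As $L$ is connected, $u$ is central. Hence $u = d \in U \cap D = \{e\}$, as claimed.

Let $K \subset L$ be a compact subgroup as in Theorem \ref{maxcompact}. Take an open neighbourhood $V$ of $e$ with $V^{-1}V \subset U$, and cover $K$ by finitely many translates $h_1V, \dots, h_BV$. These choices do not depend on $F$. Some conjugate $F'$ of $F$ lies in $K$. If $u_1, u_2 \in F'$ belong to the same translate, then $u_1^{-1}u_2 \in F' \cap U = \{e\}$. Thus $|F| = |F'| \leqslant B$.
\end{proof}

\section{Automorphisms of parallelizable manifolds}

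From now on $X$ is a compact complex parallelizable manifold of dimension $n$, with a base point $x_0$. We put
$$G = \Aut^0(X), \qquad \g = H^0(X, T_X), \qquad \Gamma = \{g \in G \mid g(x_0) = x_0\}.$$
Since $T_X$ is trivial and holomorphic functions on $X$ are constant, the evaluation map $\g \to T_xX$ is an isomorphism for every $x \in X$. This gives Wang's description of $X$ in the form that we need.

\begin{lemma}[cf.\ \cite{Wa54}]\label{transitive} The group $G$ acts transitively on $X$, the orbit map of $x_0$ induces a biholomorphism $G/\Gamma \simeq X$, and $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof} Evaluation being bijective, all orbit maps $G \to X$ are local biholomorphisms. So $\Gamma$ is discrete and all orbits are open. Since $X$ is connected, there is only one orbit, and $G/\Gamma \simeq X$. Thus $G \to X$ is a connected Galois covering with group $\Gamma$. It follows that $\Gamma$ is a quotient of $\pi_1(X)$, which is finitely generated because $X$ is a compact manifold.
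\end{proof}

\begin{lemma}\label{proper} The homomorphism $\Ad \colon \Aut(X) \to \Aut(\g)$ is a proper map.
\end{lemma}

\begin{proof} Fix a Hermitian inner product on $\g$ and transfer it to all tangent spaces by evaluation. For the resulting metric on $X$, formula \eqref{push} shows that $\|df_x\| = \|\Ad(f)\|$ for all $f$ and $x$.

Let $C \subset \Aut(\g)$ be compact and let $(f_i)$ be a sequence in $\Ad^{-1}(C)$. Then all the maps $f_i$ and $f_i^{-1}$ have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, both $f_i$ and $f_i^{-1}$ converge uniformly along a subsequence. The two limits are holomorphic and inverse to each other, so this subsequence converges in $\Aut(X)$. Hence the closed set $\Ad^{-1}(C)$ is compact.
\end{proof}

In particular, $\Ad(G)$ is closed in $\Aut(\g)$. It is the connected subgroup with Lie algebra $\ad(\g)$, and it is normal because $\varphi \ad(\xi) \varphi^{-1} = \ad(\varphi\xi)$ for $\varphi \in \Aut(\g)$ and $\xi \in \g$. Therefore
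$$\Out(\g) = \Aut(\g)/\Ad(G)$$
is a complex Lie group with Lie algebra $\Der(\g)/\ad(\g)$. It has finitely many connected components, since $\Aut(\g)$ is an algebraic subgroup of $\GL(\g)$.

\begin{corollary}\label{outer} The homomorphism $\rho \colon \Aut(X)/G \to \Out(\g)$ induced by $\Ad$ has finite kernel and discrete image.
\end{corollary}

\begin{proof} Let $C$ be a compact neighbourhood of the identity in $\Aut(\g)$. Its image $C'$ is a neighbourhood of the identity in $\Out(\g)$. If $\rho(fG) \in C'$, then $\Ad(fg) \in C$ for some $g \in G$, so the connected component $fG$ meets $\Ad^{-1}(C)$. This set is compact by Lemma \ref{proper}, so it meets only finitely many components of $\Aut(X)$. Hence $\rho^{-1}(C')$ is finite, which gives both assertions.
\end{proof}

\section{Eigenvalues at a fixed point}

Fix a basis of $\g$, and let $k \subset \mathbb{C}$ be the field generated by the matrix entries of $\Ad(\gamma)$, where $\gamma$ runs over a finite generating set of $\Gamma$. Then $k$ is finitely generated and $\Ad(\Gamma) \subset \GL_n(k)$. Let $b$ be the first Betti number of $X$.

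\begin{proposition}\label{eigen} If $f \in \Aut(X)$ fixes $x_0$, then there is an extension of $k$ of degree at most $n!\,b!$ that contains all eigenvalues of $\Ad(f)$.
\end{proposition}

\begin{proof} Put $\varphi = \Ad(f)$. We treat its eigenvalues on $[\g, \g]$ and on $\g/[\g, \g]$ separately.

\smallskip
{\em Eigenvalues on $[\g, \g]$.} Since $f$ fixes $x_0$ and normalizes $G$, it normalizes $\Gamma$. So the homogeneous linear equations
\begin{equation}\label{system}
\psi \Ad(\gamma) = \Ad(f\gamma f^{-1})\, \psi, \qquad \gamma \in \Gamma,
\end{equation}
in an unknown $n \times n$ matrix $\psi$ have coefficients in $k$. We argue as in the usual proof of the Noether--Deuring theorem. The space of complex solutions has a basis $\psi_1, \dots, \psi_r$ consisting of matrices over $k$. The polynomial $\det(t_1\psi_1 + \dots + t_r\psi_r)$ is nonzero, because $\varphi$ is an invertible solution. As $k$ is infinite, this polynomial does not vanish on all of $k^r$. Thus \eqref{system} has a solution $\psi \in \GL_n(k)$.

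Both $\varphi$ and $\psi$ satisfy \eqref{system}, so $c = \varphi^{-1}\psi$ commutes with $\Ad(\Gamma)$. The holomorphic map
$$G \to \End(\g), \qquad g \mapsto \Ad(g)\, c \Ad(g)^{-1},$$
therefore descends to the compact connected manifold $G/\Gamma \simeq X$, and so it is constant. Hence $c$ commutes with $\Ad(G)$, and consequently with $\ad(\g)$. This gives
\begin{equation}\label{conj}
\ad(\varphi\xi) = \varphi \ad(\xi) \varphi^{-1} = \psi \ad(\xi) \psi^{-1} \qquad \text{for all } \xi \in \g.
\end{equation}

Let $k'$ be the splitting field over $k$ of the characteristic polynomial of $\psi$, so that $[k':k] \leqslant n!$. Let $\z$ be the center of $\g$. By \eqref{conj}, the embedding $\ad \colon \g/\z \to \End(\g)$ turns $\varphi$ into conjugation by $\psi$. So the eigenvalues of $\varphi$ on $\g/\z$ are ratios of eigenvalues of $\psi$, and they lie in $k'$. The Lie bracket defines a $\varphi$-equivariant surjection
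$$(\g/\z) \otimes (\g/\z) \to [\g, \g].$$
Hence the eigenvalues of $\varphi$ on $[\g, \g]$ lie in $k'$ as well.

\smallskip
{\em Eigenvalues on $\g/[\g, \g]$.} Let $\alpha$ be a linear form on $\g$ that vanishes on $[\g, \g]$. There is a unique holomorphic $1$-form $\omega_\alpha$ on $X$ whose value on each vector field $\xi \in \g$ is the constant $\alpha(\xi)$. It is closed, since for $\xi, \eta \in \g$ the holomorphic $2$-form $d\omega_\alpha$ satisfies
$$d\omega_\alpha(\xi, \eta) = \xi(\alpha(\eta)) - \eta(\alpha(\xi)) - \alpha([\xi, \eta]) = 0.$$
If $\omega_\alpha = du$ for a smooth function $u$, then $\overline{\partial}u = 0$, so $u$ is constant and $\alpha = 0$. We obtain an injective linear map
$$(\g/[\g, \g])^* \to H^1(X, \mathbb{C}), \qquad \alpha \mapsto [\omega_\alpha].$$
By \eqref{push} we have $f^*\omega_\alpha = \omega_{\alpha \circ \varphi}$. So the eigenvalues of $\varphi$ on $\g/[\g, \g]$ are roots of the characteristic polynomial of $f^*$ on $H^1(X, \mathbb{C}) = H^1(X, \mathbb{Q}) \otimes \mathbb{C}$. This polynomial has degree $b$ and rational coefficients. Its splitting field over $k'$ is the required extension of $k$.
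\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{components}] By Corollary \ref{outer}, the image $D$ of $\rho$ is a discrete subgroup of $L = \Out(\g)$. Let $d \in D$. Since $G$ is transitive on $X$, we can write $d = \rho(fG)$ with $f(x_0) = x_0$. The Lie algebra $\Der(\g)/\ad(\g)$ of $L$ is a subquotient of $\End(\g)$, and $\Ad_L(d)$ is induced by conjugation by $\Ad(f)$ on $\End(\g)$. So each eigenvalue of $\Ad_L(d)$ is a ratio of two eigenvalues of $\Ad(f)$. By Proposition \ref{eigen} it has degree at most $n!\,b!$ over $k$.

Neither this bound nor the field $k$ depends on $d$. By Lemma \ref{roots}, only finitely many roots of unity occur as eigenvalues of the operators $\Ad_L(d)$, $d \in D$. Proposition \ref{discrete} now bounds the orders of the finite subgroups of $D$. As $\rho$ has finite kernel, the finite subgroups of $\Aut(X)/G$ have bounded orders too.
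\end{proof}

The remaining step is the standard one, as in \cite[Theorem 2]{Pop18} and \cite{Gol23}.

\begin{proof}[Proof of Theorem \ref{main}] Let $B$ bound the orders of the finite subgroups of $\Aut(X)/G$, and let $J$ be a Jordan constant for the connected Lie group $G$. These exist by Theorem \ref{components} and Corollary \ref{connected}. If $F \subset \Aut(X)$ is a finite subgroup, then $[F : F \cap G] \leqslant B$, and $F \cap G$ has an abelian subgroup $A$ of index at most $J$. The kernel of the action of $F$ on the set $F/A$ is contained in $A$. It is therefore a normal abelian subgroup of $F$, and its index is at most $(BJ)!$.
\end{proof}

\begin{remark} The only facts about $\Gamma$ used in Proposition \ref{eigen} are that it is finitely generated and that $G/\Gamma$ is compact. Rigidity enters \cite{Gol23} in order to control abstract automorphisms of the lattice. It is unnecessary here because an automorphism of $\Gamma$ that comes from $X$ is already the restriction of an automorphism of $G$.
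\end{remark}

\end{document}
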